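\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HF}{\widehat{HF}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Chainmail links, planar surfaces and $L$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Agol's theorem that negative alternating chainmail links are $L$-space links, for his full range of framings and in both Heegaard Floer and framed instanton homology. A chainmail link bounds a planar surface, and this allows an induction which only lowers framings and erases components. The corresponding theorem for augmented chainmail links follows by subdividing edges.
\end{abstract}

\maketitle

\section{Introduction}

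A rational homology 3-sphere $Y$ satisfies $\dim \HF(Y)\geq |H_1(Y;\Z)|$, and Ozsv\'ath and Szab\'o call it an {\it $L$-space} when equality holds \cite[Definition 1.1]{OSlens}. Using framed instanton homology $I^\#$ in place of $\HF$ gives the notion of an {\it instanton $L$-space}. Two early families of $L$-spaces were found by induction with the surgery exact triangle. For boundaries of negative definite plumbing trees without bad vertices, the induction changes the weight of a vertex or removes the vertex \cite[Lemma 2.6]{OSplumb}. For double branched covers of non-split alternating links, it deletes or contracts an edge of a Tait graph \cite[Lemma 3.2, Proposition 3.3]{OSdouble}.

Polyak's {\it chainmail links} are framed links built from weighted planar graphs \cite{Polyak}. Agol showed that the negative alternating ones are $L$-space links in the sense of Gorsky and N\'emethi \cite{GN}, with an explicit range of $L$-space framings that covers both families above, up to orientation \cite[Theorem 3.2]{Agol}. He extended this to augmented chainmail links \cite[Theorem 4.2]{Agol}, and so answered a question of Liu \cite[Question 1.19]{Liu}. Nie later proved that the resulting fundamental groups are not left-orderable, and noted that Agol's argument adapts to rational slopes \cite[\S 1.2]{Nie}.

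Agol's proof is of the second kind: it deletes and contracts edges. Contraction is realized by a Kirby move on an auxiliary crossing loop, and the orders of the homology groups are compared through a deletion--contraction identity for determinants. Further moves normalize the edge weights and remove loops and leaves, and isthmuses call for a case analysis.

The purpose of this note is to show that an induction of the first kind is enough, and that it needs none of these steps. We lower the framing of a component by one, or erase the component, so the determinant identity is just linearity in one entry. The induction could stall only when the framing cannot be lowered within the allowed range. But a chainmail link bounds a sphere with holes, and at exactly that moment the other surgeries cap off all the holes but one. The component is then a $(+1)$-framed unknot, and may be erased for free (Lemma \ref{unknot}). We also show that the surgeries on augmented links in Agol's second theorem are already among the manifolds of his first, so they require no further Floer theory.

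The scheme of the induction is that of \cite[Lemma 2.6]{OSplumb}, with Lemma \ref{unknot} taking the place of blowing down a leaf; the step that changes a framing was formulated for general links by Liu \cite[Lemmas 2.5, 2.6]{Liu}. The surface is the checkerboard Seifert surface which Agol uses to study fibering \cite[\S 7]{Agol}. Lemma \ref{unknot} is akin to the known fact that a connected chainmail graph with all vertex weights zero gives a manifold with an $S^2\times S^1$ summand \cite[\S 2.2]{Agol}. What we add is that the planarity of this surface closes the induction.

{\bf Background:} From Floer theory we use only the groups of $S^3$, the Euler characteristic and the surgery triangle, as stated in Section \ref{main}. No result of \cite{Agol} is assumed, nor any result about alternating links or branched covers. Kirby moves appear only in Section \ref{aug}. References to \cite{Agol} are to the arXiv version.

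\section{Chainmail links}

\subsection{Chainmail graphs and their surfaces}

We keep the notation of \cite[\S 2]{Agol}, but construct the link together with a surface that it bounds.

\begin{definition}
A {\it chainmail graph} consists of a finite graph $G$ embedded in $S^2\subset S^3$ and weight functions $\nu\colon V(G)\to\Z$ and $\epsilon\colon E(G)\to \Z$. Loops and multiple edges are permitted, as is the empty graph.
\end{definition}

Remove from $S^2$ the interior of a small disk $D_v$ around each vertex $v$. An edge $e$ crosses the remaining surface in an arc. Thicken this arc to a rectangle, and view the rectangle as a short band running across $e$, whose two sides lie on the boundaries of the disks at the ends of $e$. Put $|\epsilon(e)|$ full twists in this band, right-handed if $\epsilon(e)<0$ and left-handed if $\epsilon(e)>0$. Call the resulting surface $F_G\subset S^3$. Full twists do not change the homeomorphism type, so
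\[
F_G \text{ is a sphere with } |V(G)| \text{ holes.}
\]
Its boundary is the {\it chainmail link} $L_G$. This link has a component $L_v$ for each vertex, oriented like $\partial D_v$, and the two sides of the band at $e$ form an $\epsilon(e)$-clasp. For $u\neq v$, the linking number $w_{uv}$ of $L_u$ and $L_v$ is the total weight of the edges joining $u$ to $v$. We give $L_v$ the framing
\[
w_{vv}=\nu(v)-\sum_{u\neq v}w_{uv},
\]
and write $M_G$ for the result of surgery and $\Lambda(G)=(w_{uv})$ for the linking matrix, which presents $H_1(M_G;\Z)$.

Suitably oriented, $F_G$ is a Seifert surface for $L_G$. A push-off of $L_v$ normal to $F_G$ misses $F_G$, so it has linking number zero with $L_G$. Hence $F_G$ induces the framing $-\sum_{u\neq v}w_{uv}$ on $L_v$. In other words, {\it $\nu(v)$ is the surgery coefficient of $L_v$ measured from the surface framing.}

\subsection{Erasing a component}

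Let $G-v$ be the chainmail graph obtained by removing the vertex $v$ and its edges, and changing the weight of every other vertex $u$ to $\nu(u)-w_{uv}$. This change keeps each framing $w_{uu}$ the same. When $L_v$ is erased from $L_G$, each clasp between $L_v$ and another component is left with a single strand, which pulls straight. Thus $L_{G-v}=L_G-L_v$ as framed links, and $\Lambda(G-v)$ is $\Lambda(G)$ without the row and column of $v$.

\begin{lemma}\label{unknot}
Let $C$ be the component of $G$ containing $v$. If $\nu(v)=1$ and $\nu$ vanishes at the other vertices of $C$, then $M_G\cong M_{G-v}$.
\end{lemma}

\begin{proof}
Outside a small neighborhood of $C$ the surface $F_C$ lies flat in $S^2$. The link $L_G-L_C$ avoids that neighborhood, so we may lift it off $S^2$ to make it disjoint from $F_C$. For each vertex $u\neq v$ of $C$, the surgery on $L_u$ uses the framing induced by $F_C$, so a meridian disk of the surgery solid torus caps off that boundary component of $F_C$. Since $F_C$ is a sphere with holes, the result is an embedded disk in $M_{G-v}$ with boundary $L_v$. The coefficient of $L_v$ measured from this disk is $\nu(v)=1$. So $M_G$ is obtained from $M_{G-v}$ by $(+1)$-surgery on an unknot in a ball, and $M_G\cong M_{G-v}\# S^3$.
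\end{proof}

\section{Admissible chainmail graphs give $L$-spaces}\label{main}

\begin{definition}
A chainmail graph is {\it admissible} if its edge weights are negative, its vertex weights are non-negative, and each of its components has a vertex of positive weight. The link of a graph with negative edge weights is called {\it negative alternating}. A link is an {\it (instanton) $L$-space link} if every integral surgery on it with all coefficients sufficiently large is an (instanton) $L$-space.
\end{definition}

Take $\HF$ with coefficients in any field, and $I^\#$ with complex coefficients. The twisted group $I^\#(Y;\lambda)$ is defined for a closed 1-manifold $\lambda\subset Y$. Up to isomorphism it depends only on $[\lambda]\in H_1(Y;\Z/2)$, and it is $I^\#(Y)$ when $[\lambda]=0$ \cite[\S 1]{Scaduto}. We need the following standard facts.

\begin{enumerate}
\item[(a)] $\HF(S^3)$ and $I^\#(S^3)$ have dimension one.
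\item[(b)] For a rational homology sphere $Y$, both $\HF(Y)$ and $I^\#(Y)$ have Euler characteristic $|H_1(Y;\Z)|$, and hence at least that dimension \cite[Proposition 5.1]{OSprop}, \cite[Corollary 1.4]{Scaduto}.
\item[(c)] Let $Y_0$ and $Y_1$ be the $0$- and $1$-surgeries on a framed knot in a closed oriented 3-manifold $Y$. Let $\lambda$ lie in the knot exterior, and let $\mu\subset Y_0$ be the core of the surgery. Then there are exact triangles \cite[Theorem 9.16]{OSprop}, \cite[Theorem 2.1, \S 7.5]{Scaduto}
\begin{gather*}
\HF(Y)\to\HF(Y_0)\to\HF(Y_1)\to\HF(Y),\\
I^\#(Y;\lambda)\to I^\#(Y_0;\lambda\cup\mu)\to I^\#(Y_1;\lambda)\to I^\#(Y;\lambda).
\end{gather*}
\end{enumerate}

To treat the two theories together, let $h(Y)$ stand for either $\dim\HF(Y)$ or $\max_\lambda\dim I^\#(Y;\lambda)$. Any closed 1-manifold in $Y_1$ can be pushed into the knot exterior, so in both cases (c) gives
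\begin{equation}\label{triangle}
h(Y_1)\leq h(Y_0)+h(Y).
\end{equation}

\begin{theorem}[{Agol \cite[Theorem 3.2]{Agol}}]\label{alternating}
If $G$ is admissible, then $M_G$ is both an $L$-space and an instanton $L$-space. In particular, every negative alternating chainmail link is an $L$-space link and an instanton $L$-space link.
\end{theorem}

\begin{proof}
For admissible $G$ and $x\in\mathbb{R}^{V(G)}$ we have
\[
x^T\Lambda(G)x=\sum_{v}\nu(v)x_v^2+\sum_{e=uv}|\epsilon(e)|(x_u-x_v)^2\geq 0.
\]
If this vanishes, then on each component of $G$ the function $x$ is constant and has a zero, so $x=0$. Thus $\Lambda(G)$ is positive definite, and $M_G$ is a rational homology sphere with $|H_1(M_G;\Z)|=\det\Lambda(G)$. By (b), it is enough to prove that
\[
h(M_G)\leq\det\Lambda(G).
\]

We induct on the number of vertices, and for a fixed number of vertices on $\sum_v\nu(v)$. The empty graph gives $S^3$, and both sides equal $1$ by (a). Otherwise, pick any vertex $v$ with $\nu(v)>0$, and let $G'$ be $G$ with $\nu(v)$ lowered by one. The graph $G-v$ is admissible: no weight has decreased, and each of its components either is a component of $G$ or contains a neighbor of $v$, whose weight has increased.

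If $G'$ is not admissible, then $\nu(v)=1$ and all other vertices in the component of $v$ have weight zero. So $M_G\cong M_{G-v}$ by Lemma \ref{unknot}, and we are done by induction.

If $G'$ is admissible, regard $L_v$ as a knot in $M_{G-v}$, framed as in $L_{G'}$. Its $0$- and $1$-surgeries are $M_{G'}$ and $M_G$. By \eqref{triangle}, the inductive hypothesis, and linearity of the determinant in the row of $v$,
\[
h(M_G)\leq h(M_{G'})+h(M_{G-v})\leq\det\Lambda(G')+\det\Lambda(G-v)=\det\Lambda(G).
\]
This completes the induction.

For the last assertion, any framings $w_{vv}>\sum_{u\neq v}|w_{uv}|$ on a negative alternating chainmail link correspond to positive vertex weights, and so to an admissible graph.
\end{proof}

\section{Negatively framed crossing loops are subdivided edges}\label{aug}

Let $A$ be a set of edges of $G$, and let $G-A$ be the chainmail graph with these edges removed and all other weights unchanged. In the construction of $L_{G-A}$, the band at each $e\in A$ is left untwisted. Encircle this band by a {\it crossing loop} $c_e$, the boundary of a thin vertical disk which meets $S^2$ in a subarc of $e$. Here vertical means perpendicular to $S^2$. The link
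\[
L_{G,A}=L_{G-A}\cup\bigcup_{e\in A}c_e
\]
is a {\it partially augmented chainmail link}; the case $A=E(G)$ is the flat fully augmented one.

\begin{definition}\cite[Definition 2.9]{Liu}
A link with a sign attached to each component is a {\it generalized (instanton) $L$-space link} if every integral surgery whose coefficients have these signs and are sufficiently large in absolute value is an (instanton) $L$-space.
\end{definition}

The last assertion of the next theorem is \cite[Theorem 4.2]{Agol}, which is proved there by computing the signs of determinants and running a second induction with exact triangles.

\begin{theorem}\label{augmented}
Let $G$ be admissible, and choose an integer $n_e\geq 1$ for each $e\in A$. Let $M$ be the surgery on $L_{G,A}$ in which $L_{G-A}$ has its chainmail framing and $c_e$ has framing $-n_e$. Then $M\cong M_H$ for an admissible graph $H$. Consequently $L_{G,A}$ is a generalized $L$-space link and a generalized instanton $L$-space link, where the $L_v$ have sign $+$ and the $c_e$ have sign $-$.
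\end{theorem}

\begin{proof}
Form $H$ from $G$ by subdividing each $e\in A$ into a path of $n_e$ edges of weight $-1$, and giving the new vertices weight $0$. Then $H$ is admissible. We turn $L_H$ into the given diagram of $M$ by standard Kirby moves \cite[\S\S 5.1, 5.3]{GS}.

First blow up at each edge of these paths, trading its right-handed full twist for a crossing loop with framing $-1$. This lowers the framing at each end of the edge by one, unless the edge is a loop, in which case no framing changes. The old vertices now carry the framed link $L_{G-A}$, and each new vertex $z$ carries the flat circle $L_z=\partial D_z$ with framing $0$.

Next we remove the new vertices one at a time. The interior of $D_z$ meets the link in just two points, one on each of the neighboring crossing loops $c$ and $c'$. Say these have framings $-a$ and $-b$. Slide $c$ over $c'$, using a vertical band along the arc of $e$ in $D_z$ between the two points. The new $c$ misses $D_z$, and it has framing $-(a+b)$ because $c$ and $c'$ were unlinked. Now $L_z$ is a $0$-framed meridian of $c'$, so both $L_z$ and $c'$ may be erased. After this, $c$ bounds the union of the two vertical disks and the band. That is, $c$ is the crossing loop of the edge obtained by forgetting $z$.

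When all the new vertices are gone, each $e\in A$ has a single crossing loop, with framing $-n_e$. Hence $M\cong M_H$. All sufficiently large framings on the $L_v$ come from positive vertex weights, so the last assertion follows from Theorem \ref{alternating}.
\end{proof}

{\bf Remark:} The slide and cancellation above is the move that Agol applies to a $0$-framed crossing loop in order to contract an edge \cite[\S 3]{Agol}. Here the roles of crossing loops and vertex loops are exchanged.

\section{Conclusion}

The argument suggests two questions.

\begin{enumerate}
\item The proof of Theorem \ref{alternating} uses only two properties of the oriented link. Its linking numbers are non-positive; and in every sublink, each component of the graph of non-zero linking numbers bounds a connected planar Seifert surface missing the rest of that sublink. Which links have these two properties?

\item Agol asks whether any of his new examples are strong $L$-spaces \cite[\S 8]{Agol}, that is, have a Heegaard diagram with exactly $|H_1|$ generators. For which graphs can the induction on vertices be carried out at the level of such diagrams?
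\end{enumerate}

\end{document}
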